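\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[centering,width=6in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{de}[thm]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\DEL}{\mathsf{DEL}}
\newcommand{\dimH}{\dim_{\rm H}}

\begin{document}

\title[Absolutely normal sets of uniqueness]{Absolutely normal sets of uniqueness\\ from Parseval's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Lai and Xie on absolutely normal sets of uniqueness. The Davenport--Erd\H{o}s--LeVeque criterion for their Cantor-Moran measures is derived from Parseval's identity on a finite cyclic group, with no analysis of the digits of the frequencies.

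The same identity shows that, for every gauge function $\varphi$ with $r/\varphi(r)\to0$ and every sequence of integer bases, there is a Moran set of uniqueness whose absolutely normal points have positive $\HH^\varphi$-measure. This set is the support of a pointwise absolutely normal measure of dimension one. Two questions of Lai and Xie are answered as a consequence.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sets of uniqueness.}
Call $E\subset[0,1]$ a \textbf{set of uniqueness} if the only trigonometric series of period one that converges to $0$ everywhere on $[0,1]\setminus E$ is the zero series. The subject goes back to Riemann and Cantor, and accounts of it are given in \cite{KL,Salem}. A closed set of uniqueness is Lebesgue null. It is also small in a Fourier-analytic sense: if a probability measure $\mu$ is carried by it, then the \textbf{Fourier transform}
\[
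\widehat\mu(\xi)=\int e^{-2\pi i\xi x}\,d\mu(x)
\]
cannot tend to zero at infinity.

\subsection{Pointwise absolute normality of a measure.}
Let $\A$ be the set of \textbf{absolutely normal} numbers, that is, of those $x$ for which $(b^nx)_{n\ge0}$ is equidistributed modulo one for each integer $b\ge2$. A probability measure with $\mu(\A)=1$ is called \textbf{pointwise absolutely normal}. The standard test for this property is due to Davenport, Erd\H{o}s and LeVeque. We use it in the following form.

\begin{thm}[\cite{DEL}; see {\cite[Lemma 1.8]{Bugeaud}}]\label{thm-DEL}
A Borel probability measure $\mu$ on $[0,1]$ is pointwise absolutely normal provided that, for all integers $b\ge2$ and $h\ne0$,
\begin{equation}\label{eq-DEL}
\sum_{N=1}^\infty\frac1{N^3}\sum_{m=0}^{N-1}\sum_{n=0}^{N-1}\bigl|\widehat\mu\bigl(h(b^n-b^m)\bigr)\bigr|<\infty .
\end{equation}
\end{thm}

When \eqref{eq-DEL} holds for all such $b$ and $h$, we say that $\mu$ satisfies the \textbf{absolute $\DEL$ criterion}. It is usually obtained from decay of $\widehat\mu$, which is not available on a set of uniqueness. This led Lai and Xie \cite{LX} to the next notion, where $\dimH$ is Hausdorff dimension.

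\begin{de}
A compact set of uniqueness $K$ is \textbf{absolutely normal} if $K\cap\A$ is dense in $K$ and $\dimH(K\cap\A)=\dimH K$.
\end{de}

They studied the following question, which they attribute to Pramanik.

\smallskip
\noindent{\bf (Qu):} What size can such a set attain?
\smallskip

Size will be measured by a \textbf{gauge function}, meaning an increasing function $\varphi:[0,\infty)\to[0,\infty)$ with $\varphi(0)=0$. The Hausdorff measure $\HH^\varphi(E)$ is the limit, as $\delta\to0$, of the infimum of $\sum_j\varphi(|U_j|)$ over countable covers of $E$ by open intervals of length at most $\delta$. We also write $\dimH\mu$ for the infimum of $\dimH E$ over Borel sets with $\mu(E)>0$.

\subsection{Main results and contributions.}
Take integers $M_n\ge2$ and nonempty digit sets $\D_n\subset\{0,\dots,M_n-1\}$, and put $P_0=1$ and $P_n=M_1\cdots M_n$. These data define the compact \textbf{Moran set}
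\[
K=\Bigl\{\sum_{n=1}^\infty\frac{x_n}{P_n}:\ x_n\in\D_n\Bigr\}.
\]
Let $X_1,X_2,\dots$ be independent random variables, where $X_n$ takes values in $\D_n$ and takes each of them with positive probability. The law $\mu$ of $X=\sum_nX_n/P_n$ is a \textbf{Cantor-Moran measure}, and its support is $K$. It has \textbf{equal weights} if every $X_n$ is uniform on $\D_n$. The largest weight at level $n$ is denoted by
\[
\theta_n=\max_{x\in\D_n}\PP(X_n=x).
\]

Our purpose is to reprove the main results of \cite{LX}, namely Theorems 1.3 and 1.4 there.

\begin{thm}[Lai--Xie]\label{thm-main}
\leavevmode
\begin{enumerate}
\item For $\D_n=\{0,1\}$ and a suitable sequence $\{M_n\}$, the set $K$ is a set of uniqueness and the measure with equal weights satisfies the absolute $\DEL$ criterion.
\item If $\varphi$ is a gauge function and $r/\varphi(r)\to0$ as $r\to0$, then some absolutely normal set of uniqueness $K$ has $\HH^\varphi(K)>0$. It can be taken to be the support of a pointwise absolutely normal measure of dimension one.
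\end{enumerate}
\end{thm}

We prove two more precise statements. The first concerns the thin sets on which all the constructions in \cite{LX} are based.

\begin{thm}\label{thm-thin}
Let $d\ge1$ be an integer and let $q_1<q_2<\cdots$ be primes with $q_r=O(r^d)$. Form $\{M_n\}$ by listing $q_1,q_2,\dots$ in order, with $q_r$ repeated $\ell_r=r^d$ times. If $\theta:=\sup_n\theta_n<1$, then $\mu$ satisfies the absolute $\DEL$ criterion. If $\D_n=\{0,1\}$ for all $n$, then $K$ is a set of uniqueness.
\end{thm}

The case $\D_n=\{0,1\}$, $q_1\ge7$ is \cite[Theorem 1.7]{LX}, whose proof takes up Sections 3--5 of that paper. The second statement concerns large sets.

\begin{thm}\label{thm-large}
Let $\varphi$ be a gauge function with $r/\varphi(r)\to0$ as $r\to0$. There is an infinite set $S\subset\N$ with the following property. Given any integers $M_n\ge2$, put
\[
\D_n=\begin{cases}\{0,\dots,\lceil M_n/2\rceil-1\},&n\in S,\\ \{0,\dots,M_n-1\},&n\notin S,\end{cases}
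\]
and let $\mu$ have equal weights. Then
\begin{enumerate}
\item $K$ is a set of uniqueness;
\item $\mu$ satisfies the absolute $\DEL$ criterion;
\item $\dimH\mu=1$ and $\HH^\varphi(K\cap\A)\ge1/3$.
\end{enumerate}
In particular, $K$ is an absolutely normal set of uniqueness.
\end{thm}

Choosing $M_n=3$ for $n\in S$ and $M_n=2$ otherwise gives $\D_n=\{0,1\}$ for every $n$. \emph{This one example proves both parts of Theorem \ref{thm-main}.} The inequality $\HH^\varphi(K\cap\A)>0$ was obtained in \cite[Theorem 6.8]{LX} under an extra hypothesis on $\varphi$, and the general case was left open.

\subsection{Earlier work.}
Cassels \cite{Cassels} and Schmidt \cite{Schmidt} proved normality for typical points of Cantor sets by studying the digits of the frequencies $hb^n$. One shows that most frequencies have many digits at which a factor of $\widehat\mu$ is small. This is the method of \cite{LX}, and it is also used in \cite{GMSZ,BL,BBL}. Hochman and Shmerkin \cite{HS} developed a dynamical approach, which yields self-similar absolutely normal sets of uniqueness of dimension less than one (see \cite[Section 1.4]{LX}).

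Several ideas below come from earlier work. The use of orthogonality together with the distribution of $b^n$ in residue classes is in the spirit of Host \cite{Host}. Finite Parseval identities like the one in Lemma \ref{lem-key} are familiar from the theory of spectral measures \cite{JP}. That powers of $b$ fill out a residue class modulo a prime power is the observation of Cassels. The bound \eqref{eq-k} and the use of the largest prime of the modulus are taken from \cite[Section 3]{LX}. Restricting digits along a sparse set of levels is a standard device, also found in \cite[Section 6]{LX}, and thin sets that are large for a prescribed gauge go back at least to Wik \cite{Wik}.

Finally, the classical digit counts of Besicovitch and Eggleston \cite{Bes,Egg} show that the complement of $\A$ is a countable union of sets of dimension less than one. This explains why a measure of dimension one must be pointwise absolutely normal. We do not use this fact, since \eqref{eq-DEL} is proved directly.

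\subsection{Outline of the proof.}
The argument has three steps.

\smallskip
\noindent\underline{\it Step I: A mean square estimate.} Lemma \ref{lem-key} bounds the sum of $|\widehat\mu|^2$ over frequencies lying in different residue classes. It is the only Fourier estimate in the paper.

\smallskip
\noindent\underline{\it Step II: Thin sets.} For Theorem \ref{thm-thin}, we apply the lemma to the digits of a single prime block, with $n$ running through an arithmetic progression. The well-distributed partitions and binomial estimates of \cite{LX} are not needed.

\smallskip
\noindent\underline{\it Step III: Large sets.} For Theorem \ref{thm-large}, we apply the lemma to an initial segment of the digits. The only arithmetic fact needed is that the powers of $b$ are distinct. This step does not depend on Step II, and one measure serves for both normality and size. The convolution construction, local dimension theory, law of large numbers and results on prime gaps used in \cite[Section 6]{LX} are thereby avoided.

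\smallskip
The three steps are carried out in Sections \ref{sec-prelim}, \ref{sec-thin} and \ref{sec-large}. Section \ref{sec-disc} returns to the questions raised in \cite{LX}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Digit representation}
For integers $0\le\alpha<\beta$, put
\[
Y_{\alpha,\beta}=P_\beta\sum_{j=\alpha+1}^{\beta}\frac{X_j}{P_j}.
\]
This is an integer in $[0,P_\beta/P_\alpha)$ whose mixed radix digits are $X_{\alpha+1},\dots,X_\beta$. Its value determines these digits, so
\begin{equation}\label{eq-atom}
\PP(Y_{\alpha,\beta}=y)\le\theta_{\alpha+1}\cdots\theta_\beta\qquad\text{for every }y.
\end{equation}
Since $(M_j-1)/P_j=1/P_{j-1}-1/P_j$, any digits $x_j\in\D_j$ satisfy
\begin{equation}\label{eq-tail}
0\le\sum_{j>n}\frac{x_j}{P_j}\le\frac1{P_n}.
\end{equation}

\subsection{A criterion for uniqueness}
As in \cite{LX}, uniqueness comes from Rajchman's classical theorem on $H$-sets.

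\begin{thm}[{see \cite[p.~50, Theorem II]{Salem}}]\label{thm-H}
Let $E\subset[0,1]$ be compact and let $I\subset[0,1]$ be a nonempty open interval. If there are infinitely many positive integers $p$ such that no $x\in E$ has the fractional part of $px$ in $I$, then $E$ is a set of uniqueness.
\end{thm}

\begin{lem}\label{lem-U}
If $1+\max\D_n\le\frac23M_n$ for infinitely many $n$, then $K$ is a set of uniqueness.
\end{lem}

\begin{proof}
Take such an $n$ and $x\in K$. By \eqref{eq-tail}, $P_{n-1}x$ is an integer plus a number between $0$ and $(1+\max\D_n)/M_n\le2/3$. Apply Theorem \ref{thm-H} with $I=(2/3,1)$.
\end{proof}

\subsection{The mean square estimate}

\begin{lem}\label{lem-key}
Let $0\le\alpha<\beta$. If the elements of $\Xi\subset\Z$ are all congruent modulo $P_\alpha$ and pairwise incongruent modulo $P_\beta$, then
\[
\sum_{\xi\in\Xi}|\widehat\mu(\xi)|^2\le\prod_{j=\alpha+1}^{\beta}M_j\theta_j .
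\]
\end{lem}

\begin{proof}
Put $R=P_\beta/P_\alpha$ and $w_y=\PP(Y_{\alpha,\beta}=y)$. Since $X$ is the sum of $Y_{\alpha,\beta}/P_\beta$ and a random variable independent of it,
\[
|\widehat\mu(\xi)|\le\Bigl|\sum_{y=0}^{R-1}w_ye^{-2\pi i\xi y/P_\beta}\Bigr|.
\]
Fix $\xi_0\in\Xi$. The elements of $\Xi$ have the form $\xi_0+aP_\alpha$, with the integers $a$ distinct modulo $R$. Parseval's identity on $\Z/R\Z$ gives
\[
\sum_{\xi\in\Xi}|\widehat\mu(\xi)|^2
\le\sum_{a=0}^{R-1}\Bigl|\sum_{y=0}^{R-1}w_ye^{-2\pi i\xi_0y/P_\beta}\,e^{-2\pi iay/R}\Bigr|^2
=R\sum_yw_y^2\le R\max_yw_y .
\]
Now use \eqref{eq-atom}.
\end{proof}

\section{Proof of Theorem \ref{thm-thin}}\label{sec-thin}

The assertion about uniqueness follows from Lemma \ref{lem-U}, because $M_n\ge3$ for large $n$. It remains to prove \eqref{eq-DEL} for fixed $b\ge2$ and $h\ne0$.

\subsection{Setup and notation}
Write $\phi$ for Euler's function and $v_q$ for the $q$-adic valuation. We need the familiar rule for lifting the exponent: if $q$ is an odd prime and $c>1$ is congruent to $1$ modulo $q$, then
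\begin{equation}\label{eq-LTE}
v_q(c^s-1)=v_q(c-1)+v_q(s)\qquad(s\ge1).
\end{equation}
Indeed, for $c=1+q^ku$ with $q\nmid u$, the binomial theorem gives $c^s\equiv1+sq^ku\pmod{q^{k+1}}$ and $c^q\equiv1+q^{k+1}u\pmod{q^{k+2}}$. These cover the cases $q\nmid s$ and $s=q$, and the general case follows by factoring $s$.

Put $L_r=\ell_1+\dots+\ell_r$ and $N_r=P_{L_r}=q_1^{\ell_1}\cdots q_r^{\ell_r}$. Let $r\ge2$ be so large that $q_r\nmid2hb$, and set
\[
q=q_r,\qquad\ell=\ell_r,\qquad k=v_q(b^{q-1}-1),\qquad t=(q-1)\phi(N_{r-1}),\qquad R=q^{\ell-k}.
\]
Fermat's theorem gives $k\ge1$, and clearly $q^k<b^q$. Since $q=O(\ell)$ and $q\to\infty$, for all large $r$ we have
\begin{equation}\label{eq-k}
1\le k\le\frac{q\log b}{\log q}\le\frac\ell2 .
\end{equation}
We consider only such $r$. Note that $tR\le N_{r-1}q^{\ell-k+1}\le N_r$.

\subsection{Averaging over a progression}

\begin{lem}\label{lem-AP}
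For all integers $n\ge\ell$ and $m\ge0$,
\[
\frac1R\sum_{j=0}^{R-1}\bigl|\widehat\mu\bigl(h(b^{n+jt}-b^m)\bigr)\bigr|\le\theta^{\ell/4}.
\]
\end{lem}

\begin{proof}
The difference of two of these frequencies is, up to sign,
\[
\Delta=hb^{n'}(b^{st}-1),\qquad\text{with }n'\ge\ell\text{ and }0<s<R.
\]
Each $q_u^{\ell_u}$ with $u<r$ divides $\Delta$. If $q_u\mid b$, this holds because $n'\ge\ell\ge\ell_u$, and otherwise it holds by Euler's theorem. Next, every prime factor of $\phi(N_{r-1})$ is smaller than $q$. Hence \eqref{eq-LTE} with $c=b^{q-1}$ gives $v_q(\Delta)=k+v_q(s)$, so that $k\le v_q(\Delta)<\ell$.

Thus the $R$ frequencies are congruent modulo $N_{r-1}q^k=P_{L_{r-1}+k}$ and pairwise incongruent modulo $N_r=P_{L_r}$. By Lemma \ref{lem-key}, the sum of $|\widehat\mu|^2$ over them is at most $(q\theta)^{\ell-k}\le R\,\theta^{\ell/2}$. The Cauchy--Schwarz inequality finishes the proof.
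\end{proof}

\subsection{Completion of the proof}
Let $N_r\le N<N_{r+1}$. Cover the integers of $[\ell,N)$ by $\lceil N/(tR)\rceil$ consecutive blocks of $tR$ integers, starting at $\ell$. Their total length is at most $N+tR\le2N$, and each block splits into $t$ progressions of the kind in Lemma \ref{lem-AP}. The terms with $n<\ell$ contribute at most $\ell\le\log_2N$. As $\ell\ge r$, we obtain for every $m\ge0$
\[
\sum_{n=0}^{N-1}\bigl|\widehat\mu\bigl(h(b^n-b^m)\bigr)\bigr|\le\log_2N+2N\theta^{r/4}.
\]
The $N$-th term of \eqref{eq-DEL} is therefore at most $N^{-2}\log_2N+2\theta^{r/4}/N$. The first part is summable. For the second,
\[
\sum_r\theta^{r/4}\sum_{N_r\le N<N_{r+1}}\frac1N\le\sum_r\theta^{r/4}(1+\log N_{r+1})<\infty,
\]
since $\log N_{r+1}\le(r+1)^{d+1}\log q_{r+1}=O(r^{d+2})$. This proves Theorem \ref{thm-thin}. \qed

\section{Proof of Theorem \ref{thm-large}}\label{sec-large}

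As $\varphi(r)/r\to\infty$, we can choose integers $n_1<n_2<\cdots$ such that
\begin{equation}\label{eq-S}
n_j\ge4^j\qquad\text{and}\qquad\varphi(r)\ge2^jr\quad\text{for }0<r\le2^{1-n_j}.
\end{equation}
Let $S=\{n_1,n_2,\dots\}$ and $s(n)=\#(S\cap[1,n])$. We have $M_j\theta_j\le2$ for $j\in S$ and $M_j\theta_j=1$ otherwise. Together with $n_j\ge4^j$, this gives
\begin{equation}\label{eq-prod}
\prod_{j=1}^nM_j\theta_j\le2^{s(n)}\le\sqrt n\qquad(n\ge1).
\end{equation}

\smallskip
\noindent(1). Every integer $M\ge2$ satisfies $\lceil M/2\rceil\le\frac23M$. So Lemma \ref{lem-U} applies, using the levels $n\in S$.

\smallskip
\noindent(2). Fix $b$ and $h$, and take an integer $c$ with $2^c\ge|h|b$. For fixed $m$, the integers $h(b^n-b^m)$, $0\le n<N$, are distinct, and any two differ by less than $|h|b^N\le2^{cN}\le P_{cN}$. They are therefore incongruent modulo $P_{cN}$. Apply Lemma \ref{lem-key} with $\alpha=0$ and $\beta=cN$. By \eqref{eq-prod} and the Cauchy--Schwarz inequality,
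\[
\sum_{n=0}^{N-1}\bigl|\widehat\mu\bigl(h(b^n-b^m)\bigr)\bigr|\le N^{1/2}(cN)^{1/4}.
\]
Hence the $N$-th term of \eqref{eq-DEL} is at most $c^{1/4}N^{-5/4}$, and the series converges. Theorem \ref{thm-DEL} now gives $\mu(K\cap\A)=1$.

\smallskip
\noindent(3). Let $U$ be an interval of length $r$, where $0<r<1/P_{n_1}$. Define $n>n_1$ by $1/P_n\le r<1/P_{n-1}$, and note that $r<2^{1-n}$. By \eqref{eq-tail}, the event $Y_{0,n}=y$ forces $X\in[y/P_n,(y+1)/P_n]$. At most $rP_n+2\le3rP_n$ of these intervals meet $U$. By \eqref{eq-atom} and \eqref{eq-prod}, each value $y$ has probability at most $2^{s(n)}/P_n$. Thus $\mu(U)\le3\cdot2^{s(n)}r$. Using \eqref{eq-S} with $j=s(n)$, for which $n_j\le n$, and then \eqref{eq-prod}, we obtain the two bounds
\[
\mu(U)\le3\varphi(r)\qquad\text{and}\qquad\mu(U)\le3r\sqrt{1+\log_2(1/r)}.
\]
Sum these over a cover of a Borel set $E$ by short intervals. The first gives $\HH^\varphi(E)\ge\mu(E)/3$. The second shows that, when $\mu(E)>0$, the $\sigma$-dimensional Hausdorff measure of $E$ is positive for every $\sigma<1$. Hence $\dimH\mu=1$. Taking $E=K\cap\A$ gives
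\[
\HH^\varphi(K\cap\A)\ge\tfrac13\qquad\text{and}\qquad\dimH(K\cap\A)=\dimH K=1.
\]
Finally, $K\cap\A$ is dense in $K$, because it has full measure and $K$ is the support of $\mu$. This proves Theorem \ref{thm-large}, and with it Theorem \ref{thm-main}. \qed

\section{Discussions and open problems}\label{sec-disc}

Three questions are posed in \cite[Section 7]{LX}. The first asks which sequences $\{M_n\}$ admit digit sets such that $K$ is a set of uniqueness and is the support of a pointwise absolutely normal measure. By Theorem \ref{thm-large}, every sequence does. If one insists on $\#\D_n\ge2$ for all $n$, the exact condition is that $M_n\ge3$ infinitely often. In that case the $n_j$ in \eqref{eq-S} can be chosen among the levels with $M_n\ge3$, and in the opposite case $K$ contains an interval.

The second question asks whether $\HH^\varphi(K\cap\A)>0$ can be achieved by a set of uniqueness for every gauge with $r/\varphi(r)\to0$. Theorem \ref{thm-large}(3) answers it affirmatively. The third concerns thin sets of multiplicity and is not addressed here.

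Arithmetic conditions on the bases become relevant once the digit sets are fixed in advance. With $\D_n=\{0,1\}$, for instance, the constant sequence $M_n=3$ gives a set with no point normal in base $3$. Theorems \ref{thm-thin} and \ref{thm-large} supply two quite different families for which typical points are absolutely normal, and our argument does not decide what happens in general.

\smallskip
\noindent{\bf (Qu 1):} For which sequences $\{M_n\}$ is the measure with $\D_n=\{0,1\}$ and equal weights pointwise absolutely normal?

\end{document}
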